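\documentclass{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\rmd{{\rm d}}
\def\Rem{{\rm Rem}}
\def\Tr{{\rm Tr}\,}
\def\cG{{\cal G}}
\def\cK{{\cal K}}
\def\cU{{\cal U}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vspace*{1.5cm}
\centerline{\Large \bf Three-Loop Remainder Function}
\vskip0.3cm
\centerline{\Large \bf of}
\vskip0.3cm
\centerline{\Large \bf ABJ(M) Lightlike Polygon Wilson Loops}
\vspace{2cm}
\centerline{ABSTRACT}
\vskip0.75cm
\noindent
The lightlike polygon Wilson loop of the ABJM theory is known through two loops, where its remainder function is a constant. We compute the next order analytically, for every even number $n$ of edges and for finite ranks of both gauge groups. The Chern-Simons field equation equates the third shape derivative of the loop to a three-point function of free currents. Conformal symmetry and parity fix the integration constants of this equation, and we carry out the integrations. The three-loop remainder is a sum, over triples of cusps, of one polylogarithm of weight three in two variables. It is finite, conformally invariant and parity odd. It vanishes for the tetragon and the hexagon and is a nonzero function for every even $n\ge 8$. The remainder therefore depends on the shape already at three loops, and the Wilson loops of the two gauge groups differ even at equal ranks. As a test, we evaluate the nearly planar octagon in two ways and find agreement.
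\end{titlepage}

\rightline{\sl ``Perhaps Looking-glass milk isn't good to drink''}
\rightline{L. Carroll, Through the Looking-Glass}

\section{Introduction and Results}
\subsection{Introduction and Background}

In a conformal gauge theory, the logarithm of the Wilson loop on a lightlike polygon $C_n$ splits into two parts. The first contains the ultraviolet (UV) divergences and is fixed by the anomalous conformal Ward identity. The second, the remainder function, is conformally invariant and has to be computed. This paper concerns the remainder function of the three-dimensional ABJM and ABJ theories \cite{ABJM,ABJ}, whose gauge group is $U(N_1)_k\times U(N_2)_{-k}$.

The first two orders in $1/k$ have been studied in detail. The one-loop term vanishes \cite{HPW,BLMPRS}. The two-loop tetragon was computed in \cite{HPW,BGLP}, and Wiegandt \cite{Wiegandt} found numerically that the two-loop remainder of higher polygons is a constant. Bae and Rey \cite{BaeRey} combined high precision numerics with a soft-collinear recursion to obtain this constant for all even $n$. For $N_1=N_2=N\to\infty$ and $\lambda=N/k$, their formula is
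\begin{equation}
\log\langle W[C_n]\rangle=\lambda^2\left[-\frac12\sum_{i=1}^n\frac{(x_{i,i+2}^2\tilde\mu^2)^{2\epsilon}}{(2\epsilon)^2}+{\rm BDS}^{(2)}_n+n\Big(\frac{\pi^2}{12}+\frac34\log^22\Big)-\frac{\pi^2}{6}\right]+{\cal O}(\lambda^3).
\label{twoloop}
\end{equation}
Here $d=3-2\epsilon$, $\tilde\mu$ is the regulator scale, and ${\rm BDS}^{(2)}_n$ is the finite part of the one-loop Wilson loop of ${\cal N}=4$ super Yang-Mills theory.

Much less is known beyond two loops. Basso and Belitsky \cite{BassoBelitsky} proposed a flux-tube description and used it to predict the leading discontinuity of the four-loop hexagon. Their formulas are even in the coupling, and they left the odd orders open. For the line and the circle, odd orders vanish \cite{RSY} apart from framing effects \cite{Framing}, but that argument needs a contour lying in a plane. Bianchi and Leoni \cite{BianchiLeoni}, in their study of the four-point amplitude, predicted that the corresponding three-loop Wilson loop vanishes and asked for a computation. The three-loop six-point amplitude was obtained recently and contains no new function of cross-ratios \cite{FKY}. To our knowledge, the three-loop lightlike Wilson loop has not been computed for any $n$.

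We compute it here for all even $n$, using several known ideas. The field equation was used to find the shape dependence of Wilson loops in pure Chern-Simons theory in \cite{Smolin}, and in Chern-Simons-matter theories in \cite{GSZ}. In four dimensions, Caron-Huot obtained the differential of polygon Wilson loops from insertions on their edges \cite{CaronHuot}. The reduction of integrals over lightlike edges to corner terms appears in \cite{BHSV}. The twist scaling of section \ref{sec:unique} is the symmetry behind the operator product expansion of \cite{AGMSV}.

\subsection{Main Results}

Let $x_1,\dots,x_n$ be the cusps, $x_{ij}=x_i-x_j$, and $y_i=x_{i+1}-x_i$ the lightlike edges. The metric is $(-,+,+)$. We write $[a,b,c]$ for the determinant of three vectors and $I_{mn}(x)=\eta_{mn}-2x_mx_n/x^2$. As in \cite{BaeRey}, we impose the positivity condition $x_{ij}^2>0$ for non-adjacent cusps, which forces $n$ to be even.

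Take three mutually spacelike points $x_a,x_b,x_c$ carrying lightlike directions $p_a,p_b,p_c$. Define
\begin{equation}
t_a=\frac{x_{ba}}{x_{ba}^2}-\frac{x_{ca}}{x_{ca}^2},\qquad
w_{ab}=\frac{[\,p_a,\ I(x_{ab})p_b,\ t_a\,]}{|t_a|\ p_a\cdot I(x_{ab})p_b},
\label{wdef}
\end{equation}
and their cyclic images. With Legendre's function $\chi_2(w)=\frac12[{\rm Li}_2(w)-{\rm Li}_2(-w)]$, put
\begin{equation}
\chi(w)=\chi_2(w)\quad(|w|<1),\qquad\qquad \chi(w)=-\chi_2(1/w)\quad(|w|>1).
\end{equation}
Our basic function $\Psi(a,b,c)$ is defined by
\begin{equation}
\boxed{\ \rmd\Psi=\frac12\sum_{\rm cyclic}\chi(w_{ab})\ \rmd\log\left|\frac{1-w_{ca}^2}{1-w_{bc}^2}\right|\ }
\label{Psidef}
\end{equation}
and by the condition that it vanishes when each $w$ is $0$ or $\infty$. It is a polylogarithm of weight three. An explicit one-fold integral is given in (\ref{Psiint}).

Firstly, we show that the term of order $k^{-3}$ in the $U(N_1)$ Wilson loop is
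\begin{equation}
\boxed{\ \log\langle W[C_n]\rangle^{(3)}=\frac{(N_1^2-1)N_2}{k^3}\ \Rem^{(3)}_n,\qquad
\Rem^{(3)}_n={\sum_{i<j<l}}'\ \Delta_i\Delta_j\Delta_l\,\Psi(i,j,l).\ }
\label{main}
\end{equation}
The primed sum runs over triples of pairwise non-adjacent cusps. The symbol $\Delta_i$ means the value with $p_i=y_i$ minus the value with $p_i=y_{i-1}$. In the ABJM theory at large $N$, the ${\cal O}(\lambda^3)$ term of (\ref{twoloop}) is thus $\lambda^3\Rem^{(3)}_n$.

Equation (\ref{main}) holds as written in an open region $\cU_n$. This region consists of the polygons that can be reached from the regular one, under the positivity condition, without any of the products $p_a\cdot t_a$ in the sum passing through zero. Analytic continuation gives the result in the rest of the connected component of the positive region.

Secondly, the differential of the remainder is very simple:
\begin{equation}
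\boxed{\ \rmd\,\Rem^{(3)}_n=\frac12\,{\sum}'\ \Delta_a\Delta_b\Delta_c\sum_{\rm cyclic}\chi(w_{ab})\ \rmd\log\left|\frac{H_{bc}}{H_{ca}}\right|,\qquad H_{ab}=x_{ab}^2\ p_a\cdot I(x_{ab})p_b .\ }
\label{diff}
\end{equation}
For the edges $y_i$ and $y_j$, one has $2H=x_{i+1,j}^2x_{i,j+1}^2-x_{i,j}^2x_{i+1,j+1}^2$.

Thirdly, we determine for which polygons the remainder vanishes:
\begin{equation}
\boxed{\ \Rem^{(3)}_4=\Rem^{(3)}_6=0,\qquad \Rem^{(3)}_n\not\equiv0\quad\mbox{for all even } n\ge8 .\ }
\label{vanish}
\end{equation}
The case $n=4$ confirms the prediction of \cite{BianchiLeoni}.

The derivation is one in perturbative field theory. It uses three standard properties of Wilson loops, listed in section \ref{sec:inputs}, and it does not use (\ref{twoloop}).

The plan is the following. Section 2 fixes conventions and reduces the problem to the motion of one cusp. Section 3 develops the geometry of three cusps. Section 4 finds the three-loop expectation value of a field strength inserted on an edge, and section 5 integrates it to obtain (\ref{main}). Section 6 proves (\ref{vanish}) and tests the integration. Section 7 discusses consequences. Two calculations are placed in appendices.

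\section{Lightlike Polygon Wilson Loop in ABJ(M) Theory}
\subsection{ABJ(M) Theory}

We study
\begin{equation}
W[C]=\frac1{N_1}\Tr{\cal P}\exp i\oint_C A ,
\end{equation}
with later points ordered to the left and $D=\partial-iA$. The $U(N_1)$ gauge field couples to $4N_2$ complex scalars $\phi$ and $4N_2$ Dirac fermions $\psi$ in the fundamental representation. We normalize them as in Euclidean space. At spacelike separation,
\begin{equation}
\langle\phi(x)\bar\phi(0)\rangle=\frac1{4\pi|x|},\qquad
\langle\psi(x)\bar\psi(0)\rangle=\frac{\gamma\cdot x}{4\pi|x|^3},\qquad \{\gamma_m,\gamma_n\}=2\eta_{mn},
\label{props}
\end{equation}
and the color current is
\begin{equation}
(j_m)^i{}_l=\bar\psi_l\gamma_m\psi^i+D_m\bar\phi_l\,\phi^i-\bar\phi_l\,D_m\phi^i .
\end{equation}
To the area element spanned by vectors $u,v$ we associate the vector $e$ defined by $e\cdot b=-[u,v,b]$ for all $b$. The Chern-Simons field equation is then
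\begin{equation}
iF_{mn}u^mv^n=\frac{2\pi}{k}\ e\cdot j .
\label{eom}
\end{equation}
The sign is a choice of orientation. It corresponds to the propagator $\langle a\cdot A(x)\ b\cdot A(0)\rangle=[a,b,x]/(2k|x|^3)$.

A deformation of the contour inserts the field strength. Hence
\begin{equation}
\delta\log\langle W\rangle=\oint\rmd\tau\ \cG,\qquad
\cG=\frac{2\pi}{k}\ \frac{\big\langle\frac1{N_1}\Tr{\cal P}\ e\cdot j(x(\tau))\exp i\oint A\big\rangle}{\langle W\rangle},\qquad u=\delta x,\quad v=\dot x .
\label{loopeq}
\end{equation}
The insertion $\cG$ starts at order $k^{-2}$. We need its next term $\cG^{(3)}$. Throughout, we abbreviate $g=(N_1^2-1)N_2/k^3$.

\subsection{Previous Results}\label{sec:inputs}

We take the following general properties of dimensionally regularized Wilson loops as known.
\begin{itemize}
\item[(i)] {\sl Field equation} \cite{Smolin,GSZ}. On a contour without self-intersections, (\ref{eom}) can be used for insertions at distinct points. On curved arcs there is also a local framing term. It is a c-number and drops out of mixed variations of $\log\langle W\rangle$ at distinct points.
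\item[(ii)] {\sl Locality of UV singularities} \cite{KK,DHKS,HPW,AGMSV,BDM}. Cusps and lightlike edges renormalize $W$ by factors that depend only on scalar products of adjacent edges. An operator inserted on a lightlike edge mixes only with operators of the same twist on that edge. These renormalizations are the only source of scheme dependence and of anomalies in (\ref{loopeq}) and in the conformal Ward identities. Power divergences are set to zero.
\item[(iii)] {\sl Analyticity.} There are no thresholds under the positivity condition, so the renormalized coefficients are real analytic functions of the cusps there.
\end{itemize}

A reflection of spacetime combined with $k\to-k$ preserves the action. Therefore $\log\langle W\rangle^{(3)}$ is odd under reflections. The factors in (ii) are even, so they are absent at this order. It follows that $\log\langle W\rangle^{(3)}$ is finite and obeys (\ref{loopeq}) with no extra terms at the cusps. It is invariant under conformal maps that preserve orientation, and it changes sign under those that reverse it.

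We shall only insert the twist-one component $v\cdot j$ on a lightlike edge of direction $v$. Once $F$ is eliminated by (\ref{eom}), the twist-one operators are the light-ray bilinears $\phi\bar\phi$ and $\bar\psi\,v\cdot\gamma\,\psi$. All are even under reflection of the transverse direction, so they do not mix at relative order $1/k$. Thus $\cG^{(3)}$ is finite and conformally covariant. The singular factors of the other cusps and edges cancel in the ratio (\ref{loopeq}). Hence $\cG^{(3)}$ is continuous when a spacelike part of the contour is deformed into lightlike edges.

\subsection{Moving One Cusp}\label{sec:moves}

Let $\nu_l$ be a unit vector orthogonal to $y_{l-1}$ and $y_l$. The vector field $V_l=\nu_l\cdot\partial/\partial x_l$ keeps all edges lightlike. We call it a cusp move. On the two edges that move, $u\cdot v=0=v^2$, so $e$ is parallel to $v$.

Cusp moves are enough to determine a function of the polygon. To see this, consider the one-forms $\vartheta_j=y_j\cdot\rmd x_j=y_j\cdot\rmd x_{j+1}$ on the $2n$-dimensional space of lightlike polygons. Their common kernel is spanned by the $V_l$. Since $\rmd\vartheta_j=\rmd x^m_{j+1}\wedge\rmd x_{j,m}$, we have
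\begin{equation}
\vartheta_j([V_l,V_{l+1}])=\delta_{jl}\ \nu_l\cdot\nu_{l+1}=\pm\delta_{jl}.
\end{equation}
The last step holds because two unit vectors orthogonal to $y_l$ agree up to a sign and a multiple of $y_l$. The $V_l$ and their commutators therefore span the tangent space, and a function annihilated by all cusp moves is locally constant.

The constant will be fixed at the regular polygon
\begin{equation}
x_j=\Big((-1)^{j+1}\tan\frac\pi n,\ \ \sec\frac\pi n\cos\frac{2\pi j}n,\ \ \sec\frac\pi n\sin\frac{2\pi j}n\Big).
\label{regular}
\end{equation}
It lies on the hyperboloid $x^2=1$, which is a conformal image of the plane $\mathbb R^{1,1}$. We call polygons on such a surface planar. The inversion $\iota:x\to x/x^2$ reverses orientation and fixes the hyperboloid pointwise. Hence $\log\langle W\rangle^{(3)}$ vanishes for planar polygons.

\section{Geometry of Three Cusps}
\subsection{Conformal Invariants}

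The vectors $p_a$, $I(x_{ab})p_b$ and $t_a$ all transform as vectors at $x_a$, up to scale. Hence $w_{ab}$ is conformally invariant and parity odd. Geometrically, $t_a$ is tangent to the circle through the three points.

Let $\partial_0,\partial_1,\partial_2$ be the coordinate basis. Map the three points to the $\partial_2$ axis, in increasing order up to a cyclic shift. All three $t$'s then point along $+\partial_2$. Parametrize lightlike directions by
\begin{equation}
p(\zeta)=\Big(\frac{\zeta+\zeta^{-1}}2,\ \frac{\zeta-\zeta^{-1}}2,\ 1\Big).
\end{equation}
With $p_i=p(\zeta_i)$, one finds
\begin{equation}
p_1\cdot p_2=-\frac{(\zeta_1-\zeta_2)^2}{2\zeta_1\zeta_2},\quad
[p_1,p_2,\partial_2]=-\frac{\zeta_1^2-\zeta_2^2}{2\zeta_1\zeta_2},\quad
[p_1,p_2,p_3]=-\frac{(\zeta_1-\zeta_2)(\zeta_2-\zeta_3)(\zeta_3-\zeta_1)}{2\zeta_1\zeta_2\zeta_3}.
\label{pid}
\end{equation}
Equation (\ref{wdef}) becomes
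\begin{equation}
w_{ab}=\frac{\zeta_a-\zeta_b}{\zeta_a+\zeta_b},\qquad\mbox{and we set}\qquad
\xi_{ab}=\frac12\log\left|\frac{1+w_{ab}}{1-w_{ab}}\right|=\frac12\log\left|\frac{\zeta_a}{\zeta_b}\right| .
\end{equation}
These variables satisfy
\begin{equation}
\xi_{ab}+\xi_{bc}+\xi_{ca}=0,\qquad w_{ab}=-\frac{w_{bc}+w_{ca}}{1+w_{bc}w_{ca}},\qquad
1-w_{ab}^2=-\frac{2x_{ab}^2\,(p_a\cdot t_a)(p_b\cdot t_b)}{|t_a||t_b|\,H_{ab}} .
\label{wid}
\end{equation}

The quantity $H_{ab}=x_{ab}^2\,p_a\cdot p_b-2(p_a\cdot x_{ab})(p_b\cdot x_{ab})$ is unchanged when either point slides along its light ray. It vanishes for adjacent edges, and then $w_{ab}=\infty$.

We also need to know how the $w$'s change when $x_c$ slides along $p_c$. In a frame with $x_b=\infty$, we have $w_{ca}=|x_{ca}|\,[p_c,p_a,x_{ac}]/H_{ca}$, and only the factor $|x_{ca}|$ changes. The same argument applies to $w_{bc}$. In a general frame,
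\begin{equation}
w_{ca}\propto\frac{|x_{ca}|}{|x_{bc}|},\qquad w_{bc}\propto\frac{|x_{bc}|}{|x_{ca}|}\qquad\mbox{along the ray } c .
\label{slide}
\end{equation}

\subsection{The Function $\Psi$}\label{sec:Psi}

Fix the signs $s_a={\rm sgn}\,\zeta_a$. The invariants then range over the plane $\xi_{ab}+\xi_{bc}+\xi_{ca}=0$. We have $w_{ab}=\tanh\xi_{ab}$ if $s_a=s_b$, and $w_{ab}=\coth\xi_{ab}$ otherwise. In both cases
\begin{equation}
\chi_{ab}\equiv\chi(w_{ab})=s_as_b\int_0^{\xi_{ab}}\frac{2x\,\rmd x}{\sinh2x},\qquad
\rmd\chi=\xi\,\rmd\log|w|,\qquad \rmd w=(1-w^2)\,\rmd\xi .
\label{chiid}
\end{equation}
The right-hand side of (\ref{Psidef}) is the one-form
\begin{equation}
\Theta=\sum_{\rm cyclic}(\chi_{ab}-\chi_{ca})\,w_{bc}\,\rmd\xi_{bc}.
\end{equation}
If $s_b=-s_c$, the factor $w_{bc}$ has a pole at $\xi_{bc}=0$. There $\chi_{ab}=\chi_{ca}$ by (\ref{chiid}), so the pole cancels. Thus $\Theta$ is real analytic on the whole plane.

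The form is also closed. By (\ref{wid}),
\begin{equation}
\frac{(1-w_{ab}^2)(w_{bc}+w_{ca})}{w_{ab}}=-(1+w_{ab}w_{bc}+w_{bc}w_{ca}+w_{ca}w_{ab})\equiv-Q,
\end{equation}
and $Q$ is cyclically symmetric. Therefore $\rmd\Theta=-Q\,(\xi_{ab}+\xi_{bc}+\xi_{ca})\,\rmd\xi_{ab}\wedge\rmd\xi_{bc}=0$. Integrating from the origin gives
\begin{equation}
\boxed{\ \Psi=\int_0^1\rmd\rho\sum_{\rm cyclic}\chi\big(w_{ab}(\rho)\big)\Big[\xi_{bc}\,w_{bc}(\rho)-\xi_{ca}\,w_{ca}(\rho)\Big],\ }
\label{Psiint}
\end{equation}
where $w(\rho)$ is $\tanh\rho\xi$ or $\coth\rho\xi$ according to the signs.

The function $\Psi$ is real analytic, cyclically symmetric and odd in the $\xi$'s. By (\ref{Psidef}) and (\ref{chiid}), it is a threefold iterated integral of logarithmic forms in the letters $\zeta_a$ and $\zeta_a\pm\zeta_b$.

In $\cU_n$ no $\zeta$ passes through $0$ or $\infty$, so the sum $\Rem^{(3)}_n$ defined in (\ref{main}) is real analytic there. It vanishes on planar polygons, for which all $\xi$'s are zero. Finally, by (\ref{wid}), the ratio $(1-w_{ca}^2)/(1-w_{bc}^2)$ equals $H_{bc}/H_{ca}$ times a factor independent of $p_c$. Since $\chi_{ab}$ is also independent of $p_c$, the operation $\Delta_c$ removes this factor. This shows that the sum obeys (\ref{diff}). Terms with adjacent edges are understood by continuity.

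\section{Field Strength Insertion at Three Loops}

Let the insertion sit at an interior point $x_*$ of an edge of direction $v$, with $e\parallel v$. We send it to infinity by the orientation-preserving map
\begin{equation}
Y=-\frac{x-x_*}{(x-x_*)^2}.
\label{Ymap}
\end{equation}
The vector $e$ will always keep its original components. The edge containing $x_*$ goes to infinity. Its two neighbors become semi-infinite light rays parallel to $v$, with different values of $v\cdot Y$. The contour $Y_s$ comes in along one ray and leaves along the other. In this section we allow the part between the rays to be any spacelike curve whose points are mutually spacelike.

\subsection{Matter Contribution}

Deform the contour at an earlier point $Y_1$ and a later point $Y_2$, with area vectors $e_1,e_2$. Put $r=Y_2-Y_1$. Each of the three insertions brings a factor $1/k$, so
\begin{equation}
\delta_1\delta_2\,\cG^{(3)}=\Big(\frac{2\pi}k\Big)^3\frac1{N_1}\big\langle\Tr\ e_2\cdot j(Y_2)\ \ e_1\cdot j(Y_1)\ \ e_0\cdot j(Y_0)\big\rangle_{\rm free}.
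\label{triple}
\end{equation}
Here $Y_0\to\infty$, and $e_0=-|Y_0|^4I(Y_0)e$ is the image of the area vector $e$. The disconnected terms from the logarithm start at order $k^{-4}$.

By (\ref{props}), the two propagators attached to $Y_0$ combine in the limit to $\gamma\cdot\kappa$ for a fermion and to $\kappa\cdot r$ for a scalar, where $\kappa=-e/(16\pi^2)$. Define
\begin{equation}
{\sf S}=\frac{(e\cdot e_1)(r\cdot e_2)+(e\cdot e_2)(r\cdot e_1)-(e\cdot r)(e_1\cdot e_2)}{|r|^3},\qquad
{\sf T}=\frac{3(e\cdot r)(e_1\cdot r)(e_2\cdot r)}{|r|^5}.
\end{equation}
With $G=1/(4\pi|r|)$, the triangles with color factor $N_1^3$ are
\begin{align}
\mbox{fermion:}&\quad\frac{{\rm tr}\,(\gamma\cdot\kappa\ \gamma\cdot e_1\ \gamma\cdot r\ \gamma\cdot e_2)}{4\pi|r|^3}=-\frac{{\sf S}}{32\pi^3},\\
\mbox{scalar:}&\quad e_1^me_2^n\big[(\kappa\cdot r)\,\partial_m\partial_nG-\kappa_m\partial_nG-\kappa_n\partial_mG\big]=-\frac{{\sf S}+{\sf T}}{64\pi^3}.
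\end{align}
The triangles of opposite orientation have the opposite sign and color factor $N_1$. There are $4N_2$ fields of each kind, so
\begin{equation}
\delta_1\delta_2\,\cG^{(3)}=-\frac g2\,(3{\sf S}+{\sf T}).
\label{ddG}
\end{equation}

\subsection{A Double Integral with the Same Variation}

For $s<t$, let $r=Y_t-Y_s$ and $\Phi(s,t)=\frac12\int_s^t[\,e,\ Y-Y_s,\ \rmd Y\,]$. This is the flux of $e$ through the arc from $s$ to $t$, closed by its chord. Define
\begin{equation}
M=\iint_{s<t}\rmd s\,\rmd t\left[\frac{[\dot Y_s,\dot Y_t,r]}{|r|^3}\,\Phi(s,t)+\frac34\,\frac{e\cdot r}{|r|}\ \dot Y_s\cdot I(r)\dot Y_t\right].
\label{Mdef}
\end{equation}
The integral converges, except for a square-root divergence when one point is on each ray. That divergence does not depend on the rest of the contour, and we drop it (Appendix B). In Appendix A we show that
\begin{equation}
\delta_1\delta_2M=-\frac14(3{\sf S}+{\sf T}).
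\label{ddM}
\end{equation}
Hence the difference $E=\cG^{(3)}-2gM$ has no mixed second variation at distinct points.

\subsection{Uniqueness}\label{sec:unique}

We now show that $E=0$. Keep fixed the two lines that carry the rays, and write $\delta E=\int\rmd s\ {\cal E}_m\,\delta Y^m$ on the spacelike part.

We have just seen that ${\cal E}_m(s)$ is unchanged by deformations away from $Y_s$, so it is local. It cannot involve the curvature or higher derivatives of the contour. For $M$, this is because the integrals in its first variation are at worst principal values. For $\cG^{(3)}$, such a term would require the current at $Y_s$ to mix with an operator of lower dimension. The only candidates, $\phi\bar\phi$ and the identity, have no free correlator with the current at $x_*$. Thus ${\cal E}_m={\cal E}_m(Y,\dot Y)$.

The second variation of $E$ is symmetric, which requires
\begin{equation}
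\frac{\partial{\cal E}_m}{\partial\dot Y^n}+\frac{\partial{\cal E}_n}{\partial\dot Y^m}=0 .
\end{equation}
This is Killing's equation in $\dot Y$. Since ${\cal E}_m$ is homogeneous of degree one in $\dot Y$, we get ${\cal E}_m=B_{mn}(Y)\dot Y^n$ for a smooth two-form $B$.

Choose coordinates with $\rmd Y^2=\rmd Y^+\rmd Y^-+(\rmd Y^\perp)^2$ and $v\parallel\partial_-$. The rays have different $Y^+$, so a translation and a null rotation about $v$ put both at $Y^\perp=0$. Their lines are then preserved by translations of $Y^-$ and by the twist scaling
\begin{equation}
D_\rho:\ (Y^+,Y^-,Y^\perp)\to(Y^+,\rho^2Y^-,\rho Y^\perp).
\end{equation}
At $x_*$, this map multiplies the area element $u\wedge v$ by $1/\rho$. By conformal covariance, applying $D_\rho$ with $\rho>0$ to the contour multiplies $\cG^{(3)}$ by $\rho$. The reflection $D_{-1}$ reverses both $u\wedge v$ and the sign of $k$, so it leaves $\cG^{(3)}$ unchanged. Both terms of (\ref{Mdef}) transform in the same way. Therefore
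\begin{equation}
E[D_\rho C]=|\rho|\,E[C],\qquad D_\rho^*B=|\rho|\,B,\qquad \partial_-B_{mn}=0 .
\label{scaling}
\end{equation}

For $\rho>0$, this says that $B_{+-}$, $B_{-\perp}$ and $B_{+\perp}$ are homogeneous in $Y^\perp$ of degree $-1$, $-2$ and $0$. Smoothness at $Y^\perp=0$ eliminates the first two and makes the third independent of $Y^\perp$. For $\rho=-1$, it says that $B_{+\perp}$ is odd in $Y^\perp$. Hence $B=0$. So $E$ is constant, and by (\ref{scaling}) the constant is zero.

This argument needs only contours close to the plane $Y^\perp=0$. Both $\cG^{(3)}$ and $M$ are continuous as the spacelike part tends to a chain of lightlike edges (section \ref{sec:inputs} and Appendix B). Analyticity then extends the equality to all polygons in the connected component of the regular one:
\begin{equation}
\boxed{\ \cG^{(3)}=2g\,M .\ }
\label{G3}
\end{equation}

The coefficient can be checked against Feynman diagrams at large $N_1$, with $\lambda_i=N_i/k$. The two-point analogue of (\ref{triple}) gives $\delta_1\cG^{(2)}=4\lambda_1\lambda_2\,e\cdot e_1$. So $\cG^{(2)}$ varies as $-4\lambda_1\lambda_2$ times the flux of $e$. One Chern-Simons exchange contributes $\frac12\lambda_1[\dot Y_s,\dot Y_t,r]/|r|^3$, and crossed ladders enter the logarithm with a minus sign. The product is $2\lambda_1^2\lambda_2$, which agrees with the coefficient of the first term of (\ref{Mdef}) in (\ref{G3}).

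\section{The Three-Loop Remainder Function}
\subsection{Reduction to Pairs of Cusps}

For a polygon, $M$ is a sum over pairs of edges. Let two edges have directions $p,q$ in the $Y$ frame. Let $\nu$ be their unit normal, defined by $\nu\cdot b=-[p,q,b]/(p\cdot q)$, and put $h=\nu\cdot r$. In Appendix B we find that the integrand is $\partial_s\partial_tP$, where
\begin{equation}
P=\Big(\Phi-\frac h2\,e\cdot r+\frac{r^2}4\,e\cdot\nu\Big)L+\frac{|r|^3}4\Big(\frac{e\cdot p}{r\cdot p}+\frac{e\cdot q}{r\cdot q}\Big)-\frac{|r|}2\,e\cdot r,\qquad
L=\log\left|\frac{|r|+h}{|r|-h}\right| .
\label{Pdef}
\end{equation}
We also find that corners at infinity or with $r^2=0$ do not contribute. Hence $M=\sum\Delta_a\Delta_bP$. The sum runs over pairs of non-adjacent cusps $x_a,x_b$ other than the ends of the edge carrying $x_*$.

Regard $(x_c,p_c)=(x_*,v)$ as the third member of a triple, so that $r=t_c$. Go to the frame
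\begin{equation}
x_c=0,\qquad x_a=\partial_2,\qquad x_b\to\infty\ \mbox{along}\ \partial_2,\qquad v=p(1),\qquad u=\partial_1 .
\label{frame}
\end{equation}
The scales of $u$ and $v$ can be restored by linearity, and a component of $u$ along $v$ has no effect. In this frame $e=v$ and $r=\partial_2$, and the map (\ref{Ymap}) sends the direction $p(\zeta)$ to $p(-\zeta)$. From (\ref{pid}),
\begin{equation}
h=-\frac1{w_{ab}},\qquad L=\log|\zeta_b|-\log|\zeta_a|,\qquad
2h\,e\cdot r-r^2\,e\cdot\nu=\frac{(1-\zeta_a)(1-\zeta_b)}{\zeta_a-\zeta_b}=\frac{2w_{bc}w_{ca}}{w_{bc}+w_{ca}} .
\end{equation}
The operation $\Delta_a\Delta_b$ annihilates any term independent of $p_a$ or of $p_b$. This removes $\Phi L$ and the algebraic terms of (\ref{Pdef}). What remains is
\begin{equation}
\boxed{\ M=\sum_{a<b}|r|\,(e\cdot r)\ \Delta_a\Delta_b\,\cK,\qquad \cK=\xi_{ab}\,\frac{w_{bc}w_{ca}}{w_{bc}+w_{ca}} .\ }
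\label{Mcorner}
\end{equation}

\subsection{Integration Along the Edge}

Let $\delta_c$ denote the variation of the light ray $c$ alone, and define
\begin{equation}
\Pi=(\chi_{ab}-\chi_{ca})\,\delta_c\log|H_{bc}|+(\chi_{bc}-\chi_{ab})\,\delta_c\log|H_{ca}| .
\label{Pi}
\end{equation}
The two factors $\delta_c\log|H|$ are constant along the edge. A rescaling of $p_c$ or a change of conformal frame shifts them by a common amount, which does not affect $\Delta_a\Delta_b\Pi$.

We may therefore use the frame (\ref{frame}), with $\delta x_c=u$ and $\delta p_c=\omega u$. The number $\omega$ is independent of $p_a$ and $p_b$. The definition of $H$ gives
\begin{equation}
\delta_c\log|H_{ca}|=(\omega+2)\,w_{ca},\qquad \delta_c\log|H_{bc}|=-\omega\,w_{bc}.
\end{equation}
Equations (\ref{slide}) and (\ref{wid}) give
\begin{equation}
\partial_\tau\log|w_{bc}|=1,\qquad\partial_\tau\log|w_{ca}|=-1,\qquad
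\partial_\tau\log|w_{ab}|=\frac{w_{bc}-w_{ca}}{w_{bc}+w_{ca}} .
\end{equation}
Using $\rmd\chi=\xi\,\rmd\log|w|$ and $\sum\xi=0$, we obtain
\begin{equation}
\partial_\tau\Pi=-4\cK+\omega\,\xi_{bc}w_{bc}-(\omega+2)\,\xi_{ca}w_{ca}.
\end{equation}
The last two terms are annihilated by $\Delta_a\Delta_b$. The insertion is thus a total derivative,
\begin{equation}
2M=-\frac12\,\partial_\tau\sum_{a<b}\Delta_a\Delta_b\,\Pi .
\label{total}
\end{equation}

We integrate this over the edge for a generic polygon, in which the lines of non-adjacent edges do not meet. There are three kinds of contributions.

{\sl Ends spacelike from both $x_a$ and $x_b$.} These give $\frac12\Delta_a\Delta_b\Pi$, with a plus sign at the start of the edge and a minus sign at its end. Their sum over the two moving edges is exactly the right-hand side of (\ref{diff}), evaluated on the cusp move.

{\sl Ends lightlike from $x_a$ or $x_b$.} These give zero. Let $\tau$ be the distance from such an end. By (\ref{slide}), one of $w_{bc},w_{ca}$ behaves as $\tau^{1/2}$ and the other as $\tau^{-1/2}$. All three $w$'s then tend to $0$ or $\infty$, where $\chi$ vanishes. So $\Pi\to0$, unless one of the $H$'s in (\ref{Pi}) is zero because the edges are adjacent.

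Suppose that $H_{bc}=0$; the case $H_{ca}=0$ is the same. The first term of (\ref{Pi}) is then defined by continuity, and it equals
\begin{equation}
2\,\frac{\rmd\chi_{ca}}{\rmd\xi_{ca}}\ \delta_c(1/w_{bc}).
\label{adjacent}
\end{equation}
The last factor is proportional to $|x_{ca}|/|x_{bc}|$, so it vanishes as $x_{ca}^2\to0$. As $x_{bc}^2\to0$ it grows like $\tau^{-1/2}$. In that limit $w_{ca}\to\infty$, and $\rmd\chi_{ca}/\rmd\xi_{ca}=-1+{\cal O}(\tau)$. The singular part is independent of $p_a$, so $\Delta_a$ removes it and the rest tends to zero.

{\sl Interior points where some $w=\pm1$.} There $\chi$ jumps by $\pm\pi^2/4$, while $M$ is integrable and (\ref{adjacent}) is continuous. The jumps of $\Pi$ must be subtracted.

Put ${\cal D}=\log\langle W\rangle^{(3)}-g\,\Rem^{(3)}_n$. Combining (\ref{loopeq}), (\ref{G3}) and the three contributions, we have shown that
\begin{equation}
V_l\,{\cal D}=\frac{\pi^2g}8\sum_{c=l-1,l}\ \sum_b\ q_{bc}\ \delta_c\log\left|\frac{H_{bc}}{H_{c+2,c}}\right| .
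\label{jumps}
\end{equation}
Here $b$ and $c$ label non-adjacent edges. We have normalized $p_c$ by keeping fixed $H_{c+2,c}$, which never vanishes. The $q_{bc}$ are integers, locally constant for generic polygons.

\subsection{Result}

It remains to show that the jumps cancel. Choose an open subset of $\cU_n$ on which the $q_{bc}$ are constant. The left side of (\ref{jumps}) is real analytic on $\cU_n$, by (iii) and section \ref{sec:Psi}. After clearing denominators, (\ref{jumps}) therefore holds with the same integers on all of $\cU_n$.

Now apply the inversion $\iota$ near the regular polygon. It maps cusp moves to cusp moves. The function ${\cal D}$ changes sign. The right side of (\ref{jumps}) does not, because $\iota$ multiplies $H_{bc}$ by one factor for each edge, and these factors cancel. Both sides must then vanish near the regular polygon, and hence on all of $\cU_n$.

By section \ref{sec:moves}, ${\cal D}$ is constant on $\cU_n$. It vanishes at the regular polygon. This proves (\ref{main}):
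\begin{equation}
\boxed{\ \log\langle W[C_n]\rangle^{(3)}=\frac{(N_1^2-1)N_2}{k^3}\ {\sum_{i<j<l}}'\ \Delta_i\Delta_j\Delta_l\,\Psi(i,j,l).\ }
\end{equation}

\section{Test: Hexagon, Octagon and Nearly Planar Polygons}
\subsection{Tetragon and Hexagon}

For $n=4$ the sum in (\ref{main}) is empty.

For $n=6$, represent the cusps by null vectors $X_i\in\mathbb R^{3,2}$. The odd cusps form a triangle, and so do the even ones. Positive rescalings can therefore set all $X_i\cdot X_{i+2}=-1$. The Gram matrix is then invariant under $i\to i+3$.

If the hexagon is not planar, the $X_i$ span $\mathbb R^{3,2}$, and $X_i\to X_{i+3}$ is a conformal transformation. Its $(-1)$-eigenspace is spanned by the three vectors $X_i-X_{i+3}$. These are independent for the regular hexagon (\ref{regular}), and hence for nearby ones. The transformation thus has determinant $-1$ and reverses orientation. Since $\Rem^{(3)}_6$ is cyclically symmetric and parity odd, it vanishes near the regular hexagon. By analyticity it vanishes identically.

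\subsection{First Order Away from a Plane}

Consider a polygon in the conformally completed plane spanned by $\partial_\pm=\frac12(\partial_2\pm\partial_0)$. This is the kinematics of \cite{AM}. Put the cusp $x_0\equiv x_n$ at the origin, with its outgoing edge along $\partial_+$, and displace it by $z\,\partial_1$. We compute $\partial_z\Rem^{(3)}_n$ by integrating (\ref{Mcorner}) directly, without using $\Psi$.

Use the coordinates $\alpha=-1/x^+$ and $\beta=-1/x^-$. The other cusps form a staircase,
\begin{equation}
0=\alpha_1=\alpha_2<\alpha_3=\alpha_4<\dots<\alpha_{n-1}=\infty,\qquad
-\infty=\beta_1<\beta_2=\beta_3<\dots<\beta_{n-2}=\beta_{n-1}.
\end{equation}
All $\xi$'s tend to zero in the planar limit. So $\cK=-1$ if both edges $a,b$ belong to the family opposite to that of $c$, and $\cK=0$ otherwise. Hence $\Delta_i\Delta_j\cK=-(-1)^{i+j}$.

At the point $\alpha<0$ of the outgoing edge, the map (\ref{Ymap}) reads $Y^+=\beta$ and $Y^-=-1/(x^+-x_*^+)$. This gives
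\begin{equation}
|r|\,(e\cdot r)\,\rmd\tau=\frac12\sqrt{\beta_j-\beta_i}\left[\frac{\alpha_j-\alpha_i}{(\alpha_i-\alpha)(\alpha_j-\alpha)}\right]^{3/2}(-\alpha)\,\rmd\alpha .
\end{equation}
The integral over $\alpha$ is elementary, and the outgoing edge contributes $-2\Sigma$, where
\begin{equation}
\Sigma=\sum_{2\le i<j\le n-1}(-1)^{i+j}\sqrt{\beta_j-\beta_i}\ f(\alpha_i,\alpha_j),\qquad
f(a,b)=\frac{(b-a)^{3/2}}{(\sqrt a+\sqrt b)^2},\qquad f(a,\infty)=-2\sqrt a .
\end{equation}
In $f(a,\infty)$ we have omitted a divergent constant, which cancels between cusps with equal $\beta$. On the incoming edge, $e$ has the opposite sign relative to $v$. That edge contributes $+2\tilde\Sigma$, where $\tilde\Sigma$ is $\Sigma$ evaluated at $\tilde\alpha_j=\beta_{n-2}-\beta_{n-j}$ and $\tilde\beta_j=-\alpha_{n-j}$. Thus
\begin{equation}
\partial_z\Rem^{(3)}_n=2(\tilde\Sigma-\Sigma).
\label{planar}
\end{equation}

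For the octagon, write $s=\sin\theta$, $c=\cos\theta$, $t=\tan(\theta/2)$, and likewise for $\theta'$. Both angles lie in $(0,\pi/2)$. Take
\begin{equation}
(\alpha_j,\beta_j)_{j=2,\dots,7}=(0,0),\ (c^2,0),\ (c^2,s'^2),\ (1,s'^2),\ (1,1),\ (\infty,1).
\end{equation}
Using $f(c^2,1)=st^2$, $1-c=st$ and $s+c-1=s(1-t)$, we find
\begin{equation}
\Sigma=ss'\big[t^2(1-t')-t\big]+2(1-c)(1-c')-1 .
\end{equation}
The sum $\tilde\Sigma$ follows by exchanging $\theta$ and $\theta'$. Therefore
\begin{equation}
\boxed{\ \partial_z\Rem^{(3)}_8=2\,ss'\,(1-t)(1-t')(t-t').\ }
\label{octagon}
\end{equation}
This is nonzero for $t\ne t'$. It vanishes in each of the four soft-collinear limits $t,t'\to0,1$, in which the octagon degenerates to a hexagon.

For general $n$, let $\beta_3\to\beta_4$. The cusps $3$ and $4$ merge and cancel in both $\Sigma$ and $\tilde\Sigma$. So (\ref{planar}) tends to its value for the $(n-2)$-gon. By induction it is a nonzero function for all even $n\ge8$, which completes the proof of (\ref{vanish}).

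\subsection{Comparison with the Closed Formula}

We now recover a value of (\ref{octagon}) from (\ref{main}). To first order in the $\xi$'s, $\Psi=0$ if $s_a=s_b=s_c$, and $\Psi=\xi_{ca}-\xi_{bc}$ if $s_a=s_b=-s_c$. Summing the eight choices of edges gives
\begin{equation}
\Rem^{(3)}_n=-4\,{\sum_{i<j<l}}'(-1)^{i+j+l}\,(\eta_{i;jl}+\eta_{j;li}+\eta_{l;ij})+{\cal O}(z^3),\qquad \eta_{i;jl}=\frac{\nu_i\cdot t_i}{|t_i|},
\end{equation}
with the cusp normals $\nu_i$ oriented along $\partial_1$. For the octagon, the terms with $i\ne0,1,7$ cancel in pairs. The others are
\begin{gather}
\eta_{0;jl}=z\,\frac{\alpha_j(1-\beta_j)-\alpha_l(1-\beta_l)}{\sqrt{(\alpha_l-\alpha_j)(\beta_l-\beta_j)}},\qquad
\eta_{1;jl}=z\sqrt{\frac{\alpha_j\alpha_l(\beta_l-\beta_j)}{\alpha_l-\alpha_j}},\nonumber\\
\eta_{7;jl}=-z\sqrt{\frac{(1-\beta_j)(1-\beta_l)(\alpha_l-\alpha_j)}{\beta_l-\beta_j}} .
\end{gather}
At $t=\frac12$, $t'=\frac13$ we have $c=s'=\frac35$, and all square roots are rational. The three signed sums, of six terms each, give
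\begin{equation}
\partial_z\Rem^{(3)}_8=-4\Big(-\frac{37}{150}-\frac{61}{50}+\frac{109}{75}\Big)=\frac4{75}.
\end{equation}
Equation (\ref{octagon}) gives $2\cdot\frac{12}{25}\cdot\frac12\cdot\frac23\cdot\frac16=\frac4{75}$. The agreement tests the normalization of $\Psi$ and the treatment of end points and jumps in section 5.

\section{Comments on ABJ Theory and Other Matter}

The Wilson loop $\overline W$ of the second gauge group follows from $N_1\leftrightarrow N_2$ and $k\to-k$. In the ABJM theory at large $N$,
\begin{equation}
\langle W[C_n]\rangle/\langle\overline W[C_n]\rangle=1+2\lambda^3\,\Rem^{(3)}_n+{\cal O}(\lambda^5).
\end{equation}
Appendix A of \cite{BaeRey} states that the parity-odd combination $W-\overline W$ has zero expectation value at large $N$. Through three loops this is true for $n=4,6$, but it fails for $n\ge8$.

The average $\frac12(W+\overline W)$ has no odd orders when the ranks are equal. In the ABJ theory at large ranks, its logarithm contains the term $\frac12\lambda_1\lambda_2(\lambda_1-\lambda_2)\Rem^{(3)}_n$. The color structures $\lambda_1^3$ and $\lambda_1\lambda_2^2$ are absent from $\log\langle W\rangle$.

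Matter interactions played no role in (\ref{triple}). The result therefore holds for any conformal $U(N_1)_k$ theory with $N_f$ fundamental scalars, $N_f$ fundamental fermions and the reflection property of section \ref{sec:inputs}. One only replaces $N_2$ by $N_f/4$. With $N_s$ scalars and $N_f$ fermions, the coefficient $\frac34$ in (\ref{Mdef}) becomes $(2N_f+N_s)/(2N_f+2N_s)$. The integration of section 5 uses the supersymmetric value $\frac34$.

We have not computed the four-loop term, which is the next correction to the average loop at equal ranks. It would also be useful to expand (\ref{main}) in the collinear limit, since this would supply data at odd order for the flux-tube description of \cite{BassoBelitsky}.

\section*{Appendix}
\appendix

\section{Second Variation of $M$}

The two-form $\Omega=\frac12[r,\rmd r,\rmd r]/|r|^3$ is closed. The first term of (\ref{Mdef}) is $M_0=-\int_{s<t}\Phi\,\Omega$. On a family of contours with parameter $\varepsilon$,
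\begin{equation}
\rmd\Phi=\frac12[\,e,\ r,\ \rmd Y_s+\rmd Y_t\,]+\rmd\varepsilon\int_s^t[\,e,\ \delta Y,\ \rmd Y\,].
\label{dPhi}
\end{equation}
The flux $\Phi$ vanishes at $s=t$, and the boundary terms at infinity decay along the rays. By Stokes' theorem, $\delta M_0$ is the integral of $-\rmd\Phi\wedge\Omega$ contracted with $\partial_\varepsilon$.

We have $[e,r,\rmd r]\wedge\Omega=0$, because both factors involve only the two components of $\rmd r$ transverse to $r$. So the first term of (\ref{dPhi}) can be replaced by $[e,r,\rmd Y_t]$ when $Y_s$ is varied, and by $[e,r,\rmd Y_s]$ when $Y_t$ is varied. For an area vector $e_1$ at parameter $t_1$, this gives
\begin{equation}
\delta_1M_0=\int_{t>t_1}\frac{(e_1\cdot r)\,[e,r,\rmd Y_t]}{|r|^3}-\int_{s<t_1}\frac{(e_1\cdot r)\,[e,r,\rmd Y_s]}{|r|^3}+(e\cdot e_1)\int_{s<t_1<t}\Omega .
\end{equation}
Now vary a later point $Y_2$. The second integral does not change. For any function $F(r)$ homogeneous of degree $-2$, the Schouten identity gives $\delta_2\int F\,[e,r,\rmd Y]=(e_2\cdot r)\,e\cdot\partial F$. The third integral changes only through its boundary $s=t_1$, by $-e_2\cdot r/|r|^3$. Hence
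\begin{equation}
\delta_1\delta_2M_0=(e_2\cdot r)\ e\cdot\partial\,\frac{e_1\cdot r}{|r|^3}-\frac{(e\cdot e_1)(e_2\cdot r)}{|r|^3}=-{\sf T}.
\end{equation}

For the second term of (\ref{Mdef}), put $\varphi=e\cdot r/|r|$. Then
\begin{equation}
\varphi\,I_{mn}(r)=-\varphi\,\eta_{mn}+2\Big[\partial_m\partial_n(|r|\,e\cdot r)-e_m\partial_n|r|-e_n\partial_m|r|\Big].
\end{equation}
Each term in the bracket is a total derivative at one of the two points, so it has no mixed variation. Taking the curl of $-\varphi\,\eta_{mn}$ at both points gives
\begin{equation}
e_1^me_2^n(\partial_m\partial_n-\eta_{mn}\Box)\,\varphi={\sf T}-{\sf S}.
\end{equation}
The total is $-{\sf T}+\frac34({\sf T}-{\sf S})$, which is (\ref{ddM}).

\section{Integrals over Pairs of Edges}

{\sl Generic pairs.} Normalize $2p\cdot q=-1$, so that $[p,q,\nu]=\frac12$. Choose affine parameters with $r=\sigma_2q-\sigma_1p+h\nu$. Put $\sigma=\sigma_1\sigma_2$, $m=e\cdot(\sigma_2q-\sigma_1p)$ and $e_\nu=e\cdot\nu$. Then $r^2=\sigma+h^2$ and $p\cdot I(r)q=-h^2/(2r^2)$. Integrating (\ref{dPhi}) gives
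\begin{equation}
\Phi=\Phi_0+\frac12hm-\frac14e_\nu\sigma ,
\end{equation}
with $\Phi_0$ constant. The integrand of (\ref{Mdef}) becomes
\begin{equation}
\frac h{2|r|^3}\Big[\Phi_0-\frac34e_\nu h^2-\frac14hm-\frac14e_\nu\sigma\Big].
\label{integrand}
\end{equation}
Differentiation shows that
\begin{equation}
\partial_{\sigma_1}\partial_{\sigma_2}L=\frac h{2|r|^3},\qquad
\partial_{\sigma_1}\partial_{\sigma_2}\big(|r|-hL\big)=\frac\sigma{4|r|^3},\qquad
\partial_{\sigma_1}\partial_{\sigma_2}\frac{m|r|}\sigma=-\frac m{4|r|^3}.
\end{equation}
A double primitive of (\ref{integrand}) is therefore
\begin{equation}
P=\Big(\Phi_0-\frac14e_\nu h^2\Big)L+\frac{h^2m|r|}{2\sigma}-\frac12e_\nu h|r| .
\label{Praw}
\end{equation}
Its singular parts at $\sigma_1=0$ and $\sigma_2=0$ are functions of one variable each. They cancel in the alternating sum over the four corners. Equation (\ref{Praw}) becomes (\ref{Pdef}) on using
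\begin{equation}
e\cdot r=m+he_\nu,\qquad \frac{2m}\sigma=\frac{e\cdot p}{r\cdot p}+\frac{e\cdot q}{r\cdot q}.
\end{equation}

{\sl Special pairs.}
\begin{itemize}
\item For a single edge, the integrand vanishes. For adjacent edges $h=0$, and both (\ref{integrand}) and (\ref{Praw}) vanish.
\item For next-to-adjacent edges, $r^2$ vanishes linearly at one corner. The singularity $|r|^{-3}$ is integrable, and $P=0$ at that corner.
\item If one edge is a ray, say $p\parallel e$, then $e_\nu=0$ and $m$ is independent of $\sigma_1$. The integrand falls like $|\sigma_1|^{-3/2}$, and $P\to0$ at infinity.
\item If both edges are rays, the integrand is $-\frac32(e\cdot r)(p\cdot r)(q\cdot r)/|r|^3$. Its numerator is constant and $r^2$ is linear in the parameters. A primitive is $-\frac32|r|\,e\cdot r$, which is also the limit of (\ref{Pdef}). With a cutoff $\Lambda$, the three distant corners give a multiple of $\Lambda^{1/2}$ plus ${\cal O}(\Lambda^{-1/2})$. Dropping them is compatible with translations and with $D_\rho$.
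\end{itemize}

{\sl The lightlike limit.} Give the finite edges spacelike lengths of order $\ell$. For equal or adjacent edges, the first term of (\ref{Mdef}) vanishes. For equal edges, the second term is ${\cal O}(\ell)$. For adjacent edges, with $r=\sigma_1p+\sigma_2q$,
\begin{equation}
r^2\ p\cdot I(r)q=-(p\cdot q)(\sigma_1^2p^2+\sigma_2^2q^2)-2\sigma_1\sigma_2\,p^2q^2 .
\end{equation}
This is ${\cal O}(\ell^2)$, and the integration against $|r|^{-3}$ produces only one factor $1/\ell$. These pairs therefore contribute ${\cal O}(\ell)$ as well. All other pairs converge by dominated convergence. So $M$ tends to its value on the lightlike polygon.

\begin{thebibliography}{99}
\bibitem{ABJM} O.~Aharony, O.~Bergman, D.~L.~Jafferis and J.~Maldacena, {\sl ${\cal N}=6$ superconformal Chern-Simons-matter theories, M2-branes and their gravity duals}, arXiv:0806.1218.
\bibitem{ABJ} O.~Aharony, O.~Bergman and D.~L.~Jafferis, {\sl Fractional M2-branes}, arXiv:0807.4924.
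\bibitem{HPW} J.~M.~Henn, J.~Plefka and K.~Wiegandt, {\sl Light-like polygonal Wilson loops in 3d Chern-Simons and ABJM theory}, arXiv:1004.0226.
\bibitem{BLMPRS} M.~S.~Bianchi, M.~Leoni, A.~Mauri, S.~Penati, C.~A.~Ratti and A.~Santambrogio, {\sl From correlators to Wilson loops in Chern-Simons matter theories}, arXiv:1103.3675.
\bibitem{BGLP} M.~S.~Bianchi, G.~Giribet, M.~Leoni and S.~Penati, {\sl Light-like Wilson loops in ABJM and maximal transcendentality}, arXiv:1304.6085.
\bibitem{Wiegandt} K.~Wiegandt, {\sl Equivalence of Wilson loops in ABJM and ${\cal N}=4$ SYM theory}, arXiv:1110.1373.
\bibitem{BaeRey} J.~Bae and S.-J.~Rey, {\sl Antenna operator product expansion of ABJ(M) lightlike polygon Wilson loop}, arXiv:1412.8747.
\bibitem{BassoBelitsky} B.~Basso and A.~V.~Belitsky, {\sl ABJM flux-tube and scattering amplitudes}, arXiv:1811.09839.
\bibitem{RSY} S.-J.~Rey, T.~Suyama and S.~Yamaguchi, {\sl Wilson loops in superconformal Chern-Simons theory and fundamental strings in anti-de Sitter supergravity dual}, arXiv:0809.3786.
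\bibitem{Framing} M.~S.~Bianchi, L.~Griguolo, M.~Leoni, A.~Mauri, S.~Penati and D.~Seminara, {\sl Framing and localization in Chern-Simons theories with matter}, arXiv:1604.00383.
\bibitem{BianchiLeoni} M.~S.~Bianchi and M.~Leoni, {\sl On the ABJM four-point amplitude at three loops and BDS exponentiation}, arXiv:1403.3398.
\bibitem{FKY} H.~Fang, C.-K.~Kuo and K.~Yan, {\sl Simplicity of the three-loop six-point ABJM amplitude}, arXiv:2611.15193.
\bibitem{Smolin} L.~Smolin, Mod.\ Phys.\ Lett.\ A {\bf 4} (1989) 1091; P.~Cotta-Ramusino, E.~Guadagnini, M.~Martellini and M.~Mintchev, Nucl.\ Phys.\ B {\bf 330} (1990) 557.
\bibitem{GSZ} B.~Gabai, A.~Sever and D.-l.~Zhong, {\sl Line operators in Chern-Simons-matter theories and bosonization in three dimensions II}, arXiv:2212.02518.
\bibitem{CaronHuot} S.~Caron-Huot, {\sl Superconformal symmetry and two-loop amplitudes in planar ${\cal N}=4$ super Yang-Mills}, arXiv:1105.5606.
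\bibitem{BHSV} N.~Beisert, S.~He, B.~U.~W.~Schwab and C.~Vergu, {\sl Null polygonal Wilson loops in full ${\cal N}=4$ superspace}, arXiv:1203.1443.
\bibitem{AGMSV} L.~F.~Alday, D.~Gaiotto, J.~Maldacena, A.~Sever and P.~Vieira, {\sl An operator product expansion for polygonal null Wilson loops}, arXiv:1006.2788.
\bibitem{KK} I.~A.~Korchemskaya and G.~P.~Korchemsky, {\sl On light-like Wilson loops}, Phys.\ Lett.\ B {\bf 287} (1992) 169.
\bibitem{DHKS} J.~M.~Drummond, J.~Henn, G.~P.~Korchemsky and E.~Sokatchev, {\sl Conformal Ward identities for Wilson loops and a test of the duality with gluon amplitudes}, arXiv:0712.1223.
\bibitem{BDM} A.~V.~Belitsky, S.~E.~Derkachov and A.~N.~Manashov, {\sl Quantum mechanics of null polygonal Wilson loops}, arXiv:1401.7307.
\bibitem{AM} L.~F.~Alday and J.~Maldacena, {\sl Null polygonal Wilson loops and minimal surfaces in anti-de Sitter space}, arXiv:0904.0663.
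\end{thebibliography}

\end{document}
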